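# Global late-time dynamics of holographic dark energy with non-minimal derivative coupling in FLRW universes of arbitrary curvature

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an FLRW universe containing dust, holographic vacuum energy with apparent-horizon cutoff, and a scalar field whose derivatives couple to the Einstein tensor with strength $\kappa$. The potential is a single well growing like $|\phi|^n$. For either sign of $\kappa$ and any curvature, we prove that every solution with unbounded scale factor ends in vacuum decay, a Little Rip, de Sitter expansion ($n\le2$) or a Big Rip ($n>2$). The last three require $\kappa>0$. For $\kappa\le0$, all flat and open solutions decay to the vacuum and all closed solutions stop expanding. The fixed point previously reported as a stable de Sitter state for every $\kappa$ attracts solutions only if $\kappa>0$, and it is then a Little Rip. For $\kappa<0$, phantom evolution of a flat or closed universe raises the total density by a factor less than $9/4$, and this constant is optimal.

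## I. Introduction

Cosmic acceleration can be sought in a new matter component or in a change of the gravitational action. Non-minimal derivative coupling (NMDC) combines the two [1–3]:

$$
S=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi G}-\frac12\left(g^{\mu\nu}+\kappa G^{\mu\nu}\right)\nabla_\mu\phi\nabla_\nu\phi-V(\phi)\right]+S_{\rm m}.
$$

Much is known about particular asymptotic regimes of this theory. For flat space without matter, Skugoreva, Sushkov and Toporensky [4] found de Sitter and Big Rip asymptotics for power-law potentials. They left open the full description of the de Sitter state for $n<2$. Matsumoto and Sushkov [5] treated general potentials by nullcline arguments, found a Little Rip, and located the singular curves of the phase plane. They excluded limit cycles only for $V=0$. Curvature and matter were included for a constant potential in [6], and fixed points with an additional coupling $\phi^2R$ were studied in [7]. For $\kappa<0$, Refs. [8, 9] identified an adiabatic invariant of the oscillating field. Phantom crossing was examined in [10] and, for a different NMDC model, in [11]. At $\kappa=0$, the averaged expansion law of an oscillating field [12] has been proved for flat models in [13, 14].

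Holography suggests a vacuum density $3c^2/(8\pi GL^2)$, where $L$ is an infrared cutoff [15, 16]. Tita, Gumjudpai and Srisawad [17] took $L$ to be the apparent horizon and combined this density with the NMDC field, dust and curvature. They found four fixed points. On numerical evidence they classified one non-hyperbolic point, called (b), as a stable de Sitter state for every $\kappa$. They also found phantom behaviour for $\kappa<0$, the sign favoured by their comparison with $H(z)$ data.

In this work we determine the future of the solutions without assuming that they start near a fixed point. The expansion laws in our list were known in special cases [4, 5, 12–14]. To our knowledge, the new results are the proof that the list is complete, including dust and curvature, the resulting correction of the stability of (b), and the optimal bound on phantom epochs. Section II gives the field equations. Section III classifies the late-time states, Section IV treats phantom epochs, and Section V concludes.

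## II. Field equations with holographic and NMDC effects

Put $K=k/a^2$ and $h=H^2+K$. The holographic density is $\rho_\Lambda=3c^2h/(8\pi G)$, with $0\le c<1$. Its conservation law gives $P_\Lambda=-c^2(2\dot H+3H^2+K)/(8\pi G)$. Its stress tensor is therefore proportional to $G_{\mu\nu}$, and its only effect is to replace $(8\pi G)^{-1}$ by

$$M^2=\frac{1-c^2}{8\pi G}.$$

In the flat case this is essentially Hsu's observation [16]. We use units $M=1$, so that $c$ disappears.

We assume that $V\in C^2(\mathbb R)$, $V(0)=0$, $\phi V_\phi>0$ for $\phi\ne0$, and

$$
\frac{\phi V_\phi}{V}\to n_0\ge2\quad(\phi\to0),\qquad 
\frac{\phi V_\phi}{V}\to n>0,\quad \frac{V}{|\phi|^n}\to V_0>0\quad(|\phi|\to\infty). \tag{1}
$$

The even powers $V_0\phi^n$ of [17] have $n_0=n$.

Define

$$v=\dot\phi,\qquad X=\tfrac12\kappa v^2,\qquad q=1-3\kappa h,\qquad J=qv,\qquad \Pi=(1+X)H .$$

Up to normalization, $\Pi$ is the adiabatic invariant of [8, 9]. With dust density $\rho\propto a^{-3}$, $\rho\ge0$, the Friedmann and Klein–Gordon equations of [17] read

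$$3(1+3X)H^2+3(1+X)K=\tfrac12v^2+V+\rho, \tag{2}$$

$$\dot J+3HJ=-V_\phi . \tag{3}$$

By (3), the time derivative of the difference of the two sides of (2) is $6H(\dot\Pi-A)$, with $A$ as below. The remaining Einstein equation is thus

$$\dot\Pi=A\equiv K(1-X)-\tfrac12(vJ+\rho). \tag{4}$$

Equations (3) and (4) preserve (2). They can be written as

$$(1+X)\dot H+\kappa Hv\dot v=A,\qquad -6\kappa Hv\dot H+q\dot v=B\equiv-V_\phi-3HJ-6\kappa HKv. \tag{5}$$

Hence

$$D\dot H=qA-\kappa HvB,\qquad D\dot v=(1+X)B+6\kappa HvA,\qquad D\equiv(1+X)q+6\kappa^2H^2v^2. \tag{6}$$

Our main tool is the function

$$\mathcal E\equiv3(\Pi^2+K)=\tfrac12vJ+V+\rho+3X^2H^2, \tag{7}$$

where the second form follows from (2). A prime denotes $d/dN$, with $N=\ln a$. Equation (4) gives

$$\mathcal E'=-3(1+X)(vJ+\rho)-6KX^2. \tag{8}$$

The effective equation of state of [17] is $w_{\rm eff}=-1-h'/(3h)$.

An *expanding solution* is a solution on $[t_0,T)$ that is maximal in the region $H>0$, $D\neq0$. For $\kappa\le0$ we also require $h(t_0)>0$. This says that the apparent horizon exists initially, and it is automatic when $k\ge0$.

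## III. Late-time states for arbitrary curvature

**Theorem 1.** Consider an expanding solution with a potential satisfying (1).

1. If $a\to\infty$, the solution ends in exactly one of the states in Table I.
2. If $\kappa\le0$ and $k\le0$, then $a\to\infty$, so the solution ends in (O). If $\kappa\le0$ and $k>0$, then $H$ reaches zero in finite time.
3. If $\kappa>0$, $k\le0$ and $a$ stays bounded, then $T<\infty$ and $D\to0$, while $H,\phi,\dot\phi$ stay bounded.
4. For $\kappa>0$, each state allowed by Table I has a non-empty open basin. There is also a non-empty open set of data for which $D\to0$ and $|\dot H|\to\infty$ in finite time.

**Table I.** Late-time states. Here $T=\infty$ except in (BR).

| State | Existence | Scalar field | Expansion |
|---|---|---|---|
| (O) vacuum decay | $k\le0$, any $\kappa$ | $\phi,\dot\phi\to0$ | $Ht\to p$ |
| (LR) Little Rip | $\kappa>0$ | $\lvert\phi\rvert^{(n+4)/2}\sim\frac{n(n+4)}{2\kappa\sqrt{3V_0}}\,t$ | $3H^2\sim V\to\infty$, $w_{\rm eff}\to-1$ |
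| (dS) de Sitter | $\kappa>0$, $n\le2$ | $\lvert\phi\rvert,\lvert\dot\phi\rvert\to\infty$ | $3\kappa H^2\to\zeta_*$, $w_{\rm eff}\to-1$ |
| (BR) Big Rip | $\kappa>0$, $n>2$ | $\lvert\phi\rvert,\lvert\dot\phi\rvert\to\infty$ | $(T-t)H\to\frac{3n+2}{3(n-2)}$, $w_{\rm eff}\to-\frac{5n-2}{3n+2}$ |

The exponent in (O) is

$$p=\begin{cases}1,&k<0,\\ 2/3,&k=0,\ \rho>0,\\ (n_0+2)/(3n_0),&k=0,\ \rho=0.\end{cases}$$

In (dS), $\zeta_*=1$ for $n<2$. For $n=2$, $\zeta_*$ is the unique root greater than $1$ of

$$3(\zeta-1)^2(3\zeta-1)=8\kappa V_0\,\zeta. \tag{9}$$

In the proof, $C$ and $\eta$ denote positive constants. When $\kappa>0$ we rescale time so that $\kappa=1$. We use two elementary facts.

* **Comparison.** Let $f>0$ and $L\le\infty$. Suppose that for every $L_1<L$ there is $\eta>0$ such that, for all large $N$, $f\le L_1$ implies $f'/f\ge\eta$. Then $\liminf f\ge L$. The reversed statement bounds $\limsup f$.
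* **Barbalat's lemma.** A uniformly continuous function tends to zero if its integral over $[t,t+\delta]$ does so for every $\delta>0$.

### A. Continuation of solutions

*Non-positive coupling.* Put $\beta=-\kappa\ge0$ and $Y=-X\ge0$. Equation (2) becomes

$$3(1-Y)h=\tfrac12v^2+6YH^2+V+\rho. \tag{10}$$

If $h$ vanished at some time, then $\phi=v=\rho=0$ there. By uniqueness the solution would be the vacuum, with $h\equiv0$. Hence $h>0$, $Y<1$ and $q\ge1$ throughout.

Equation (10) gives $3\beta(1-Y)h\ge Y$, so

$$D\ge(1-Y)q\ge1. \tag{11}$$

For $k\le0$ we have $h\le H^2$, and (10) gives $Y<1/3$.

For $k\ge0$, (8) shows that $\mathcal E$ is non-increasing. The same holds for $k<0$, since then $|K|<H^2$ and

$$(1-Y)vJ\ge6Y(1-Y)h\ge12Y^2H^2\ge2|K|Y^2 .$$

By (7), the quantities $\phi$, $v$, $\Pi$, $YH$, and hence $H=\Pi+YH$, are bounded. In view of (11), $T<\infty$ is possible only if $H\to0$.

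Now let $k\le0$. Then $\mathcal E\le3H^2$, and (4) gives

$$0\le-A\le\tfrac43|K|+\mathcal E\le5H^2.$$

Since $\Pi\ge\frac23H$, the derivative $(\ln\Pi)'=A/(H\Pi)$ is bounded. If $a$ were bounded, $H$ would stay above a positive constant. This would force $T<\infty$ without $H\to0$, which is impossible. Thus $a\to\infty$.

*Positive coupling and $k\le0$.* Here

$$A=K(1+2X)-X+3XH^2-\rho/2.$$

Using (2), we obtain $-3(1+3X)H^2\le A\le3XH^2$. Therefore $-9\le(\ln\Pi)'\le3$.

If $a$ is bounded, $\Pi$ lies between positive constants. Equation (2) gives $3H^2\ge X/(1+3X)$, so $X$ is bounded. Then $H$ lies between positive constants, $T<\infty$, and (2) bounds $\phi$. Maximality forces $D\to0$. This proves part 3.

### B. The two branches for positive coupling

Let $\kappa=1$ and $a\to\infty$. Consider times late enough that $\rho\le\frac12$ and $|K|\le\frac1{12}$. Define

$$\mathcal R=\{q<0,\ \phi v>0\}.$$

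**Lemma.** Either $q>0$ at all late times, or the solution eventually stays in $\mathcal R$ and $|\phi|\to\infty$.

*Proof.* Where $q\le0$, equation (2) gives $V+\rho\ge1+6XH^2$. Thus $V\ge\frac12$, and $\phi$ is bounded away from zero. The conditions (1) are symmetric under reflection, so we may take $\phi>0$.

In $\mathcal R$ we have $J<0$ and $d(a^3J)/dt=-a^3V_\phi<0$. So $J=qv$ cannot return to zero, and $\mathcal R$ is forward invariant.

At a zero of $q$, the condition $D\ne0$ implies $v\ne0$, and (3) gives $v\dot q=-V_\phi$. The solution then either enters $\mathcal R$ or passes from $q<0$ to $q>0$. At a point with $q<0$ and $v=0$, equation (3) gives $\dot v=-V_\phi/q>0$, so the solution enters $\mathcal R$. Consequently, a solution that avoids $\mathcal R$ eventually has either $q>0$, or $q<0$ and $v<0$.

Suppose that $q<0$ and $\phi$ is bounded at all late times. Then $V_\phi\ge\eta$, and (2) bounds $H$ and hence $q$. Integrating $(a^3J)'=-a^3V_\phi/H$ shows that $J$ is eventually below a negative constant. Then $\phi'=J/(qH)$ is bounded below by a positive constant, contradicting the boundedness of $\phi$.

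This excludes the alternative $q<0$, $v<0$. It also shows that the increasing function $\phi$ diverges in $\mathcal R$. ∎

### C. State (O)

Suppose that $a\to\infty$, and that either $\kappa\le0$, or $\kappa=1$ with $q>0$ at late times.

*Boundedness.* For $\kappa\le0$ this was shown in subsection A. For $\kappa=1$, all terms on the right of (7) are non-negative. If $X\ge1$ and $|K|\le\frac1{12}$, equation (2) gives $3H^2\ge\frac18$. Hence $X^2\le1+8\mathcal E$ at all late times, and

$$\mathcal E'\le6|K|(1+8\mathcal E).$$

Since $\int|K|\,dN<\infty$, $\mathcal E$ is bounded. Thus $\phi,v,H,q$ are bounded in both cases, and $T=\infty$.

*Convergence.* The last term of (8) is integrable in $N$. Also $(1+X)vJ\ge\eta J^2$, where for $\kappa\le0$ we use (11). It follows that $\mathcal E$ has a limit $\mathcal E_\infty$ and that $\int HJ^2dt<\infty$.

Suppose $\mathcal E_\infty>0$. Then $H\ge\eta$ at late times. Since $\dot J$ is bounded, Barbalat's lemma gives $J\to0$. Applying the lemma to $V_\phi=-\dot J-3HJ$ gives $V_\phi\to0$, so $\phi\to0$.

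For $\kappa\le0$ we have $q\ge1$. For $\kappa=1$, equation (2) now gives $3H^2\le\frac13+o(1)$, so eventually $q\ge\frac12$. In both cases $v\to0$. Hence $\mathcal E\to0$, a contradiction.

Therefore $\mathcal E_\infty=0$, and (7) gives $\phi,H,v\to0$.

*A virial identity.* Put

$$E=\tfrac12v^2+V,\qquad \gamma=\frac{2n_0}{n_0+2}\ge1,\qquad Z=\Pi+\frac{\phi J}{n_0+2}.$$

We have $\mathcal E=(E+\rho)(1+o(1))$ and $\phi J=o(\sqrt E)$. Using

$$\frac{d}{dt}(\phi J)=vJ-\phi V_\phi-3H\phi J$$

together with (1) and (4), we find

$$\dot Z=K-\tfrac12(\gamma E+\rho)+o(\mathcal E+|K|). \tag{12}$$

This identity does not assume that the field oscillates rapidly.

*Closed case.* Let $k>0$. Then $K\le\mathcal E/3$, so $\dot Z<0$ at late times. As $Z\to0$, we have $Z>0$. Moreover $HZ=\Pi^2+o(\mathcal E)$, so

$$\frac{d}{dt}(aZ)\le a\left(\tfrac13\mathcal E-\tfrac12\mathcal E+o(\mathcal E)\right)\le-\frac{3k}{7a}.$$

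Thus $aZ$ is bounded. Since $a\Pi=aZ+o(a\Pi+\sqrt k)$, the function $\dot a$ is bounded too. Then $\int dt/a=\infty$, which forces $aZ\to-\infty$. This contradicts $Z>0$. The present branch therefore requires $k\le0$.

*Flat and open cases.* Now $\mathcal E+3|K|=3\Pi^2$ and $Z\sim H$. The non-negative quantities

$$\Omega_k=-\frac{K}{Z^2},\qquad \Omega_\phi=\frac{E}{3Z^2},\qquad \Omega_m=\frac{\rho}{3Z^2}$$

have a sum tending to $1$. By (12),

$$\frac{d}{dt}\frac1Z=\Omega_k+\tfrac32(\gamma\Omega_\phi+\Omega_m)+o(1). \tag{13}$$

The right side also equals $-Z'/Z+o(1)$.

If $k<0$, then $(\ln\Omega_k)'\ge1-\Omega_k+o(1)$, so $\Omega_k\to1$ by comparison. If $k=0$, $\rho>0$ and $\gamma>1$, then $(\ln\Omega_m)'=3(\gamma-1)(1-\Omega_m)+o(1)$, so $\Omega_m\to1$. In the remaining flat cases, $\rho=0$ or $\gamma=1$, the right side of (13) tends to $3\gamma/2$.

In every case $d(1/Z)/dt\to1/p$. Hence $Ht\to p$.

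### D. State (LR)

Let $\kappa=1$, and take $\phi,v>0$ in $\mathcal R$. Define

$$\zeta=3H^2,\qquad W=-q=\zeta-1+3K,\qquad u=\frac{v}{H\phi},\qquad \nu=\frac{\phi V_\phi}{V}.$$

Equations (2), (4) and (6) give the exact relations

$$V=(1+3X)\zeta-X-\rho+3K(1+X),\qquad u^2=\frac{6X}{\zeta\phi^2}, \tag{14}$$

$$D=(3X-1)\zeta+(1+X)(1-3K),\qquad A=XW+K(1-X)-\tfrac12\rho, \tag{15}$$

$$D\frac{X'}{2X}=(1+X)\left[3(W-2K)-\frac{\nu uV}{2X}\right]+6A, \tag{16}$$

$$D\frac{\zeta'}{2\zeta}=\nu uV-6X(W-2K)-\frac{3WA}{\zeta}. \tag{17}$$

Consider the limit $1/\phi,\rho,K\to0$. Uniformly for bounded $X$,

$$\zeta\sim\frac{V}{1+3X}\to\infty,\qquad u\to0,\qquad D=\zeta\,(3X-1+o(1)).$$

On any compact interval of positive $X$, equation (16) then gives $DX'/X=\zeta(6+18X+o(1))$. On such an interval, once $1/\phi$, $\rho$ and $|K|$ are small enough,

$$X'/X\ge5\quad\text{if }D>0,\qquad X'/X\le-5\quad\text{if }D<0. \tag{18}$$

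The sign of $D$ is constant along a solution. If $D<0$, then $X<\frac13$ by (15). If $D>0$, then $X\ge\frac14$ at late times. Comparison therefore gives

$$X\to0\quad\text{if }D<0,\qquad X\to\infty\quad\text{if }D>0. \tag{19}$$

Take $D<0$. Then $W\sim\zeta\sim V$ and $u\to0$. By (3), the function $P=Wv$ satisfies

$$P'+3P=V_\phi/H\sim g\equiv n\sqrt{3V_0}\,\phi^{n/2-1}.$$

Since $g'/g=(n/2-1)u\to0$, comparison gives $P/g\to1/3$. Thus

$$\dot\phi\sim\frac{n}{\sqrt{3V_0}}\,\phi^{-n/2-1}.$$

It follows that $T=\infty$, and integration gives the law in Table I. The right side of (17) is $o(\zeta)$, while $D\sim-\zeta$. Hence $\zeta'/\zeta\to0$ and $w_{\rm eff}\to-1$.

### E. States (dS) and (BR)

Take $D>0$, so that $X\to\infty$. Since $W>0$, we have $\liminf\zeta\ge1$. Equations (14) and (15) give

$$V\sim X(3\zeta-1),\qquad D\sim X(3\zeta+1),\qquad A=X(\zeta-1+o(1)).$$

Substitution into (14) and (17) yields

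$$u^2\sim\frac{6V_0\phi^{n-2}}{\zeta(3\zeta-1)},\qquad
\frac{\zeta'}{2\zeta}=\frac{3\zeta-1}{3\zeta+1}\left[(n+o(1))u-\frac{3(\zeta-1)}{\zeta}+o(1)\right]. \tag{20}$$

If $n<2$, then $u\to0$, and comparison gives $\zeta\to1$.

If $n=2$, the bracket in (20) equals

$$2\sqrt{\frac{6V_0}{\zeta(3\zeta-1)}}-\frac{3(\zeta-1)}{\zeta}+o(1).$$

The displayed function of $\zeta$ is strictly decreasing. It is positive at $\zeta=1$ and tends to $-3$ at infinity. Comparison shows that $\zeta$ tends to its unique zero, which is the root of (9).

In both cases $\zeta'\to0$ and $H$ is bounded. Hence $T=\infty$ and $w_{\rm eff}\to-1$, which is (dS).

If $n>2$, then $u\to\infty$ uniformly for bounded $\zeta$, so comparison gives $\zeta\to\infty$. Put $\tilde u=\sqrt{2V_0}\,\phi^{(n-2)/2}/\zeta$, so that $\tilde u\sim u$. By (20),

$$\frac{\tilde u'}{\tilde u}=6-\frac{3n+2}{2}\,\tilde u+o(1+\tilde u).$$

Therefore $u\to12/(3n+2)$, and

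$$\frac{\dot H}{H^2}=\frac{\zeta'}{2\zeta}\to\frac{3(n-2)}{3n+2}>0.$$

Integrating $d(1/H)/dt$ gives $T<\infty$ and the limits of (BR). This completes part 1.

### F. Closed universes with non-positive coupling

Let $\kappa\le0$ and $k>0$, and suppose $T=\infty$. Subsection C excludes $a\to\infty$. Thus $K\to K_\infty>0$, $\rho\to\rho_\infty$ and $\int H\,dt<\infty$.

By subsection A and (6), the variables $H,\phi,v$ and their time derivatives are bounded. Barbalat's lemma gives $H\to0$, and then $A=\dot\Pi\to0$. Explicitly,

$$A=K-\tfrac12\rho-\tfrac12v^2(1+2\beta K+3\beta H^2).$$

So $v^2$ converges. Its limit is zero because $\phi$ is bounded, and hence $\rho_\infty=2K_\infty$.

Now $J\to0$, and (3) gives $\phi\to0$ as before. Equation (2) then gives $\rho_\infty=3K_\infty$, a contradiction. Thus $T<\infty$, and $H\to0$ by subsection A. This completes part 2.

### G. Basins of attraction

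Let $\kappa=1$. For each state we give a non-empty open set of data that leads to it, and that every solution ending in that state eventually enters. Continuous dependence on the data then makes the basin open.

For (O), take $k\le0$, $\mathcal E<\frac14$ and $|K|<\frac1{24}$. Since $3h\le\mathcal E$, the bound $\mathcal E\le\frac12$ implies $D\ge q\ge\frac12$ and $X\le2\mathcal E$. While this bound holds, (8) gives $\mathcal E'\le12|K|\mathcal E$. Hence $\mathcal E\le e^{1/4}/4<\frac12$ for all time. Part 3 gives $a\to\infty$, and subsection C applies.

For the other states, take points of $\mathcal R$ with $1/|\phi|$, $\rho$ and $|K|$ sufficiently small, and with either $X<\frac16$ or $X>1$. Both sets are non-empty by (14). Equation (15) gives $D\le-1$ on the first and $D\ge1$ on the second. They are forward invariant by (18).

On both sets $H\ge\frac12$ and $(\ln\Pi)'=3A/[\zeta(1+X)]\le4$. If $a$ were bounded, then $T$ would be finite and $H,X,\phi$ would be bounded, contradicting maximality. Thus $a\to\infty$. By (19), the first set leads to (LR) and the second to (dS) or (BR).

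Finally, at $K=\rho=0$, equations (2) and (6) give

$$(1+3X)D=1+3X+6X^2-(1-3X)V.$$

Choose a zero of $D$ with $\phi>0$ and small $v>0$. There $V$ is close to $1$, $\partial_vD>0$, and the expression for $D\dot v$ in (6) equals $-V_\phi+O(v)<0$.

In a neighbourhood of this point, including small $K$ and $\rho$, it follows that $d(D^2)/dt\le-\eta$. Use $D$ as a coordinate in place of $v$. The other coordinates have bounded velocities, so all sufficiently close data reach $D=0$ inside the neighbourhood. Then $|\dot v|\to\infty$, and the first equation of (5) gives $|\dot H|\to\infty$. Theorem 1 is proved. ∎

### H. Fixed point (b)

In our units, the variables of [17] are

$$x=\frac{(1-c^2)v^2}{6H^2},\qquad y=\frac{(1-c^2)V}{3H^2},\qquad r=-3(1-c^2)X,$$

together with $u$ and $-K/H^2$. At (b), $y=1-c^2$ and the other four vanish.

**Corollary.** A solution tends to (b) as $N\to\infty$ if and only if it ends in (LR). In particular, no solution with $\kappa\le0$ tends to (b).

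*Proof.* Subsection D shows that (LR) has these limits. In (dS) and (BR), $|r|\to\infty$. If a solution in (O) tended to (b), equations (2) and (4) would give $A=o(H^2)$. Then $d(1/\Pi)/dt\to0$ and $Ht\to\infty$, contradicting $Ht\to p$. ∎

The constant-field de Sitter solution associated with (b) in [17] does not satisfy (3). A constant field requires $V_\phi=0$, and therefore $V=0$.

## IV. Phantom epochs for negative coupling

Theorem 1 excludes a permanent phantom era for $\kappa<0$. We now bound the transient ones. The total density is proportional to $h$.

**Theorem 2.** Let $\kappa<0$ and $K_-=\max(-K,0)$. On every expanding solution, for $t_1<t_2$,

$$\frac{h(t_2)}{h(t_1)}<\frac94\,\bigl[1+6|\kappa|K_-(t_2)\bigr]. \tag{21}$$

For each even $n$, the constant $9/4$ is optimal over flat solutions with $V=V_0\phi^n$, $V_0>0$. For open solutions, the ratio can come arbitrarily close to the factor in brackets.

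Since $\mathcal E$ is non-increasing and

$$\mathcal E/3=h-(2Y-Y^2)H^2\le h,$$

the bound (21) follows once $h$ is bounded above in terms of $\mathcal E$.

### A. Flat and closed cases

Here $H^2\le h$. If $Y<\frac13$, then

$$\mathcal E/3\ge(1-Y)^2h>\tfrac49h.$$

If $Y\ge\frac13$, equation (10) gives $2YH^2<(1-Y)h$. Hence

$$(2Y-Y^2)H^2<\tfrac12(2-Y)(1-Y)h\le\tfrac59h.$$

In both cases $h<\frac94\cdot\frac{\mathcal E}{3}$, which proves (21). Equivalently, over any interval,

$$\int(1+w_{\rm eff})\,dN>-\frac23\ln\frac32\approx-0.27. \tag{22}$$

### B. Open case

Equation (7) gives $Y\le\beta\mathcal E$ and

$$3(1-Y)^2h=\mathcal E+3(2Y-Y^2)|K|\le(1+6\beta|K|)\,\mathcal E. \tag{23}$$

Together with $Y<\frac13$, this proves (21).

### C. Optimality

Take $\rho=0$ and $k\le0$. Release the field from rest at $\phi=\ell$, with $V=V_1(\phi/\ell)^n$. Set $\phi=\ell\psi$ and $t=\ell\tau$. The equations become

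$$\frac{d\psi}{d\tau}=v,\qquad \frac{da}{d\tau}=\ell aH,\qquad \frac{d\Pi}{d\tau}=\ell A,\qquad \frac{dJ}{d\tau}=-nV_1\psi^{n-1}-3\ell HJ.$$

Because $D\ge1$, this system is regular at $\ell=0$. In that limit $a$, $\Pi$ and $\mathcal E=V_1=3h(t_1)$ are constant. While $\psi>0$, the momentum $J$ decreases from zero and $q$ is bounded. Thus $\psi$ reaches zero transversally at finite $\tau$. By continuous dependence, solutions with small $\ell>0$ reproduce the value of $h$ at this crossing as closely as we wish.

For $k=0$, equation (10) at the crossing gives

$$Y=\frac{3\beta H^2}{1+9\beta H^2},\qquad 3H^2\ge V_1.$$

As $V_1\to\infty$, we have $Y\to\frac13$. Hence $h(t_2)/h(t_1)=(1-Y)^{-2}\to9/4$.

For fixed $K<0$, let $V_1\to0$ instead. Then $Y\le\beta V_1$, and (23) gives $h=O(V_1)$. At the crossing, (7) gives $Y\sim\beta V_1$. The equality in (23) now yields $h(t_2)/h(t_1)\to1+6\beta|K|$. ∎

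## V. Discussion and Conclusion

We have classified every future with unbounded expansion for the holographic NMDC model, for either sign of the coupling and any curvature. For flat and open universes, the only other ending is arrival at $D=0$, which requires $\kappa>0$. The holographic parameter only rescales the Planck mass. The case $c=0$ gives the same classification for ordinary NMDC gravity.

For the sign $\kappa<0$ favoured in [17], there is no accelerating attractor. Flat and open universes approach $Ht\to p\le1$, and closed universes stop expanding. In a flat or closed universe, (22) limits the mean of $w_{\rm eff}$ over any one e-fold to more than $-1.28$, whatever the values of $c$, $|\kappa|$ and $V_0$. Negative curvature can lift this limit, by at most the factor in (21).

For potentials satisfying (1), the classification also answers two questions left open in [4, 5]. First, the flat system without matter has no limit cycle, because a periodic orbit would have $a\to\infty$ without ending in any state of Table I. Second, for $n<2$ the state $H=1/\sqrt{3\kappa}$ attracts exactly those unboundedly expanding solutions that enter $\mathcal R$ at late times with $D>0$. Solutions that remain in $3\kappa h<1$ decay to the vacuum instead.

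Attraction within FLRW does not imply stability against inhomogeneous perturbations. For the equivalent covariant theory with $k=\rho=0$, the formulas of [18] give the scalar kinetic coefficient and the tensor speed as

$$\mathcal G_S=\frac{(1+X)v^2D}{2H^2(1+3X)^2},\qquad c_T^2=\frac{1-X}{1+X}.$$

In that setting (LR) has a scalar ghost, since $D<0$. The states (dS) and (BR) have a tensor gradient instability, since $c_T^2\to-1$. Every accelerating end state therefore has one of these defects.

We have not classified closed solutions with $\kappa>0$ and bounded scale factor, nor considered continuation through $D=0$. Potentials with several wells and a statistical comparison with observations are also outside the present results.
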